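\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{question}[proposition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge^{2}}}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
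\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Torus actions on products of asymmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57S17, 57S15; Secondary 57Q10, 57R80, 19D35.}
\keywords{Asymmetric manifolds, degree of symmetry, $h$-cobordism, Whitehead torsion.}

\begin{abstract}
We show that a product of two closed manifolds can admit a free torus action even though neither factor has a nontrivial periodic homeomorphism. More precisely, for every $n\ge5$ and every finite group $\Gamma$ we find infinitely many smooth $n$-manifolds $M$ without periodic homeomorphisms that are $h$-cobordant to a manifold with a free action of $T^{n-4}\times\Gamma$. Hence the degree of symmetry of a product, and its toral and discrete versions, cannot be bounded in terms of the corresponding degrees of the factors. The group $T^{n-3}\times\Gamma$ acts freely on $M\times S^1$, which answers a question of B{\l}aszczyk and Kaluba. The obstruction to symmetry is a divisibility property of Whitehead torsion, detected in negative $K$-theory.
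\end{abstract}

\maketitle

\section{Introduction}

A closed manifold is called \emph{asymmetric} if its homeomorphism group is torsion free or, equivalently, if every continuous action of a compact Lie group on it is trivial. The first examples are due to Conner, Raymond and Weinberger \cite{CRW72} and to Bloomberg \cite{Bl75}. Schultz \cite{Sc81} found them in every bordism class in dimensions at least four, and it is expected that most manifolds are asymmetric \cite{Pu07}.

The amount of symmetry of a closed manifold is measured in several ways. The \emph{degree of symmetry} is the largest dimension of a compact Lie group that acts effectively, and the \emph{toral degree of symmetry} is the largest dimension of such a torus. The \emph{discrete degree of symmetry} \cite{Mu21,Mu23} is the largest $j$ such that $(\Z/d)^j$ acts effectively for arbitrarily large $d$. Actions on two manifolds combine to an action on their product. The converse problem, of bounding the symmetry of a product in terms of its factors, goes back at least to Ku, Mann, Sicks and Su \cite{KMSS69}. In this article we settle its extreme case. Manifolds will be closed, connected and smooth unless we say otherwise, but asymmetry always refers to continuous actions.

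\begin{question}\label{q:main}
Can a product of two asymmetric manifolds admit a nontrivial circle action? More generally, if $M$ is asymmetric, must the toral degree of symmetry of $M\times P$ equal that of $P$?
\end{question}

Some related invariants are known to be non-additive. Jessup and Lupton \cite{JL04} showed this for the rational toral rank, which concerns almost free actions, and Turiel and Wasserman \cite{TW16} for the number of commuting, pointwise independent vector fields. These results exclude only actions of a special kind on the factors. On the other hand, the classical proofs of asymmetry use the fundamental group and the cohomology ring. They apply to a whole homotopy type, and the obstructions to circle actions that they provide tend to survive in products. We use an obstruction that varies within an $h$-cobordism class. Our main result is the following, where $T^r$ denotes the $r$-dimensional torus.

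\begin{thmx}\label{thmx:main}
Let $r\ge1$ and $m\ge4$, and let $\Gamma$ be a finite group. Then there is an orientable $m$-manifold $N$ with a free smooth action of $\Gamma$ such that $T^r\times N$ is $h$-cobordant to infinitely many pairwise non-homeomorphic asymmetric manifolds.
\end{thmx}

Thus asymmetry is not an $h$-cobordism invariant in any dimension $n\ge5$. An $h$-cobordism becomes trivial after multiplication by a manifold of Euler characteristic zero, so we obtain an answer to both parts of Question~\ref{q:main}.

\begin{corollary}\label{cor:products}
Let $n\ge5$ and let $\Gamma$ be a finite group. There are pairwise non-homeomorphic, orientable, asymmetric $n$-manifolds $M_1,M_2,\dots$ with the following properties.
\begin{enumerate}[\normalfont(a)]
\item For all $d$ and $e$, the group $T^{2n-8}\times\Gamma\times\Gamma$ acts freely and smoothly on $M_d\times M_e$.
\item For all $d$ and every manifold $P$ with $\chi(P)=0$, the group $T^{n-4}\times\Gamma$ acts freely and smoothly on $M_d\times P$. If $P=S^1$, then so does $T^{n-3}\times\Gamma$.
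\end{enumerate}
\end{corollary}

In particular, all three degrees of symmetry can vanish on two manifolds and be arbitrarily large on their product.

\subsection{Products with spheres}

B{\l}aszczyk and Kaluba \cite{BK16} asked which actions occur on $M\times S^j$ when $M$ is asymmetric. They call an action a \emph{product action} if it is conjugate to a diagonal one, and they suggest that there may be a threshold value of $j$ below which all actions of a given group are product actions. For every asymmetric $M$ they construct non-product actions of $S^1$ and $\Z/p$ on $M\times S^2$ and, if $\dim M\ge4$, non-product involutions on $M\times S^1$. All of these actions have fixed points. Their construction leaves open the cases of circle actions, actions of odd order and free actions on $M\times S^1$. We show that in general there is no threshold in any of these cases.

\begin{corollary}\label{cor:spheres}
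Let $n\ge5$ and let $\Gamma$ be a nontrivial finite group. There is an asymmetric $n$-manifold $M$ such that $M\times S^1$ admits a free non-product action of $\Gamma$, and infinitely many pairwise non-conjugate free non-product circle actions.
\end{corollary}

\subsection{A divisibility theorem for Whitehead torsion}

A \emph{lattice} is a finitely generated free abelian group. Throughout the article, $C$ is the cyclic group of order $14$. We write $x\mapsto\ol x$ for the involution on a Whitehead group that is induced by $g\mapsto g^{-1}$ and transposition. In Section~\ref{s:kappa} we construct, for every lattice $L$, a homomorphism
\[
\kappa\colon\Wh(L\times C)\longrightarrow\ext L .
\]
The proof of Theorem~\ref{thmx:main} rests on the following restriction on manifolds that are cyclic covers. We identify fundamental groups along homotopy equivalences.

\begin{thmx}\label{thmx:div}
Let $F$ be a finite connected CW complex and let $f\colon M\to S^1\times F$ be a homotopy equivalence from a manifold. Let $t^*\colon\pi_1(M)\to\Z$ be induced by the first coordinate of $f$, and let $q\colon\pi_1(M)\to L\times C$ be a homomorphism, where $L$ is a lattice. Suppose that $M\to M'$ is a $p$-fold covering of a topological manifold, that $q$ extends to $\pi_1(M')$, and that $p\cdot t^*$ extends to an epimorphism $\pi_1(M')\to\Z$. Then
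\[
\kappa(q_*\tau(f))\in p\cdot\ext L .
\]
\end{thmx}

The homotopy equivalence induced by an $h$-cobordism has torsion of the form $-x\pm\ol x$. To use Theorem~\ref{thmx:div} for every prime $p$, we need such an element to have primitive image under $\kappa$. Units of the group ring of a finite cyclic group cannot serve this purpose, since for them $-x\pm\ol x$ is $0$ or $-2x$. Instead we use the summand $K_{-1}(\Z C)\cong\Z^2$ of $\Wh(\Z^2\times C)$. Here the involution exchanges two basis elements up to sign, because complex conjugation exchanges the two primes above $2$ in the seventh cyclotomic field. This is the reason for the choice of $C$.

We will choose $N$ so that every homotopy self-equivalence of $T^r\times N$ is simple. Each manifold $M$ in its $h$-cobordism class then carries an element $\omega\in\ext(H_1(M)/\mathrm{torsion})$ that is preserved by all homeomorphisms. For suitable $\omega$, a homeomorphism of prime order must act trivially on $H_1(M)/\mathrm{torsion}$. A map of degree one to a torus then shows that it generates the deck group of a covering as in Theorem~\ref{thmx:div}, and the resulting divisibility gives a contradiction.

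Several of these steps have antecedents. The torsion in Theorem~\ref{thmx:div} is the fibering obstruction of Farrell \cite{Fa71} and Siebenmann \cite{Si70}. The use of maps to tori to restrict group actions follows Schultz \cite{Sc81}; see also \cite{Mu21}. Nagy, Nicholson and Powell \cite[Section~7.2]{NNP24} distinguish $h$-cobordant manifolds by starting from one whose self-equivalences are all simple, in their case a sphere bundle, and we use the same device. Cappell, Weinberger and Yan \cite{CWY13} used a different obstruction, from surgery theory, to exclude circle actions on certain aspherical manifolds whose fundamental groups have nontrivial centre. Those manifolds still admit actions of arbitrarily large cyclic groups \cite[Theorem~1.11]{Mu21}.

\begin{remark}
Our method does not produce actions of connected nonabelian groups on products of asymmetric manifolds, and it does not apply in dimension four. It also needs a nontrivial fundamental group. In particular, we do not decide the more specific expectation in \cite{BK16} about free actions on $M\times S^1$ for a family of simply connected $6$-manifolds $M$.
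\end{remark}

\subsection*{Organisation of the paper}

Section~\ref{s:prelim} lists the facts about Whitehead torsion that we use. We construct $\kappa$ in Section~\ref{s:kappa} and prove Theorem~\ref{thmx:div} in Section~\ref{s:covers}. The manifold $N$ is built in Section~\ref{s:model}. Section~\ref{s:main} contains the proof of Theorem~\ref{thmx:main}, and Section~\ref{s:appl} the proofs of the two corollaries.

\section{Whitehead torsion}\label{s:prelim}

General references are Milnor \cite{Mi66} and Cohen \cite{Co73}. The torsion of a homotopy equivalence $f\colon X\to Y$ of finite complexes lies in $\Wh(\pi_1(Y))$ and satisfies
\begin{equation}\label{eq:comp}
\tau(g\circ f)=\tau(g)+g_*\tau(f).
\end{equation}
If $\pi\le\pi'$ has finite index, restriction of scalars defines $\res\colon\Wh(\pi')\to\Wh(\pi)$. The lift of a homotopy equivalence $f$ to corresponding finite covers has torsion $\res\tau(f)$.

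Let $Q$ be the Hilbert cube.

\begin{theorem}[Chapman \cite{Ch74,Ch76}]\label{thm:chapman}
For every closed topological manifold $M$ there is a finite complex $Y$ with $M\times Q\cong Y\times Q$. If $Y$ and $Y'$ are finite complexes, then every homeomorphism $Y\times Q\cong Y'\times Q$ induces a simple homotopy equivalence $Y\to Y'$.
\end{theorem}

Hence every closed topological manifold has a preferred simple homotopy type, and homeomorphisms are simple. For a smooth manifold it is the simple homotopy type of a triangulation. A homeomorphism $M\times Q\cong Y\times Q$ lifts to finite covers, so the formula for the torsion of a lift holds for topological manifolds too.

\begin{proposition}[{\cite[\S\S10--11]{Mi66}, see also \cite[Proposition~2.11]{NNP24}}]\label{prop:hcob}
Let $X$ be an orientable $n$-manifold with $n\ge5$, and let $x\in\Wh(\pi_1(X))$. There is an $h$-cobordism $(W;X,M)$ with $\tau(W,X)=x$. The induced homotopy equivalence $f\colon M\to X$ satisfies $\tau(f)=-x+(-1)^n\ol x$.
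\end{proposition}

The product formula of Kwun and Szczarba \cite{KS65} and the $s$-cobordism theorem give the next statement.

\begin{proposition}\label{prop:product}
Let $M$ and $X$ be $h$-cobordant manifolds of dimension at least five, and let $P$ be a manifold with $\chi(P)=0$. Then $M\times P$ is diffeomorphic to $X\times P$.
\end{proposition}

Finally, we need the Bass--Heller--Swan theorem in the following form.

\begin{theorem}[{\cite[III.3.5.3, III.3.6]{We13}}]\label{thm:bhs}
For every ring $S$, the group $K_1(S[u^{\pm1}])$ is generated by the classes of
\begin{enumerate}[\normalfont(i)]
\item invertible matrices over $S$;
\item matrices $uE+(1-E)$, where $E$ is an idempotent matrix over $S$;
\item matrices $1+u^{\pm1}\nu$, where $\nu$ is a nilpotent matrix over $S$.
\end{enumerate}
There is a natural homomorphism $\partial_u\colon K_1(S[u^{\pm1}])\to K_0(S)$ that vanishes on classes of types {\normalfont(i)} and {\normalfont(iii)} and sends the class in {\normalfont(ii)} to $[\im E]$.
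\end{theorem}

We also write $\partial_u\colon K_0(S[u^{\pm1}])\to K_{-1}(S)$ for the quotient map that defines $K_{-1}$ \cite[III.4]{We13}. It vanishes on the image of $K_0(S)$.

\section{The homomorphism $\kappa$}\label{s:kappa}

The aim of this section is to prove the following.

\begin{proposition}\label{prop:kappa}
There are homomorphisms $\kappa\colon\Wh(L\times C)\to\ext L$, one for each lattice $L$, with the following properties.
\begin{enumerate}[\normalfont(a)]
\item They are natural with respect to all homomorphisms of lattices.
\item They vanish on the classes of unipotent matrices.
\item For every $\omega\in\ext L$ there is an $x\in\Wh(L\times C)$ with $\kappa(x)=\omega$ and $\kappa(\ol x)=0$.
\end{enumerate}
\end{proposition}

We begin with the lattice of rank two. Let $R=\Z C$.

\begin{lemma}\label{lem:x0}
The group $K_{-1}(R)$ is free abelian of rank two. There are a basis $k_1,k_2$ and an element $x_0\in K_1(R[s^{\pm1},t^{\pm1}])$ such that
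\[
\partial_s\partial_t(x_0)=k_1\qquad\text{and}\qquad\partial_s\partial_t(\ol{x_0})=-k_2 .
\]
\end{lemma}

\begin{proof}
Write $C=C_2\times C_7$. Sending the generator of $C_2$ to $1$ and to $-1$ exhibits $R$ as the pullback
\begin{equation}\label{eq:square}
R=\Z C_7\times_{\F_2C_7}\Z C_7 .
\end{equation}
This is a Milnor square, and the involution preserves each of its corners. The orbits of multiplication by $2$ on $\Z/7$ are $\{0\}$, $\{1,2,4\}$ and $\{3,5,6\}$. So $\F_2C_7\cong\F_2\times\F_8\times\F_8$, and the corresponding idempotents $e_0,e_1,e_2$ satisfy $\ol{e_1}=e_2$.

Consider the Mayer--Vietoris sequence \cite[III.4.3]{We13}
\[
K_0(\Z C_7)^2\longrightarrow K_0(\F_2C_7)=\Z^3\xrightarrow{\ \delta\ }K_{-1}(R)\longrightarrow K_{-1}(\Z C_7)^2 .
\]
The last group vanishes. Indeed, $\Z C_7=\Z\times_{\F_7}\Z[\zeta_7]$ is a Milnor square whose other three rings are regular, and $K_0(\Z)\to K_0(\F_7)$ is onto. Since $\Z C_7$ has no nontrivial idempotents, its projective modules have constant rank, so the image of the first map is the diagonal. Thus $k_1=\delta[e_1]$ and $k_2=\delta[e_2]$ form a basis of $K_{-1}(R)$.

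For $i=1,2$, let $v_i=se_i+(1-e_i)$, a unit of $\F_2C_7[s^{\pm1}]$. Adjoin $s^{\pm1}$ to \eqref{eq:square}, and let $J_i$ be the invertible $R[s^{\pm1}]$-module obtained by patching two free modules of rank one along $v_i$. The boundary map of this square sends $[v_i]$ to $[J_i]-[R[s^{\pm1}]]$. By construction, the map $\delta$ is obtained from this boundary map by applying $\partial_s$. Since $\partial_s[v_i]=[e_i]$, we get $\partial_s[J_i]=k_i$.

Let $E$ be an idempotent matrix over $R[s^{\pm1}]$ with image $J_1$, and let $E^*$ be its conjugate transpose. The image of $E^*$ is the dual of $J_1$, twisted by the involution. This module is patched along $\ol{v_1}^{\,-1}=v_2$, so it is isomorphic to $J_2$. Set $x_0=[tE+(1-E)]$. Then $\ol{x_0}=[t^{-1}E^*+(1-E^*)]$. Hence $\partial_t(x_0)=[J_1]$ and $\partial_t(\ol{x_0})=-[J_2]$, and the lemma follows.
\end{proof}

To obtain a version of $\partial_s\partial_t$ that does not depend on a basis, we use Weibel's homotopy $K$-theory $KH$ \cite{We89}, \cite[IV.12]{We13}. It receives a natural map from $K$-theory and has the following properties.
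\begin{enumerate}[(KH1)]
\item For every ring $S$, the inclusion $S\to S[z]$ induces an isomorphism on $KH_*$. Moreover $KH_j(S[u^{\pm1}])\cong KH_j(S)\oplus KH_{j-1}(S)$, and the projection $\partial_u$ to the second summand is compatible with the one in $K$-theory.
\item For every lattice $L$, the assembly map $H_j(BL;\mathbf{KH}(S))\to KH_j(S[L])$, which is natural in $L$, is an isomorphism \cite{BL06}.
\item If $S$ is a commutative Noetherian ring of dimension one, then $KH_j(S)=0$ for $j\le-2$ and $K_{-1}(S)\cong KH_{-1}(S)$; see \cite[Theorem~B]{KST18} and \cite[IV.12.3]{We13}.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:kappa}]
By (KH3), the lowest homotopy group of the spectrum $\mathbf{KH}(R)$ is $K_{-1}(R)$, in degree $-1$. Using (KH2) and the map to the lowest Postnikov section, we obtain a homomorphism
\[
\kappa'\colon KH_1(R[L])\cong H_1(BL;\mathbf{KH}(R))\longrightarrow H_2(BL;K_{-1}(R))=\ext L\otimes K_{-1}(R)
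\]
that is natural in $L$.

Suppose that $L$ has basis $s,t$. The top cell of the torus $BL$ splits off stably. Therefore $\kappa'$ is onto, and its kernel is the sum of the images of $KH_1(R[s^{\pm1}])$ and $KH_1(R[t^{\pm1}])$. By (KH1), the surjection $\partial_s\partial_t\colon KH_1(R[L])\to K_{-1}(R)$ has the same kernel. So there is a homomorphism $\varepsilon\colon K_{-1}(R)\to\Z$ such that $(\Id\otimes\varepsilon)\kappa'(x)$ is $s\wedge t$ times the coefficient of $k_1$ in $\partial_s\partial_t(x)$.

For an arbitrary lattice $L$, let $\kappa$ be the composition of $K_1(R[L])\to KH_1(R[L])$ with $(\Id\otimes\varepsilon)\kappa'$. A trivial unit $\pm g$, with $g\in L\times C$, comes from a lattice of rank one. Since $\ext\Z=0$, naturality shows that $\kappa$ vanishes on it. Thus $\kappa$ is defined on $\Wh(L\times C)$ and satisfies (a).

If $\nu$ is nilpotent, then $1+z\nu$ is an invertible matrix over $R[L][z]$ that specialises to $1$ and to $1+\nu$. So $1+\nu$ has trivial class in $KH_1$ by (KH1). This proves (b).

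By Lemma~\ref{lem:x0}, we have $\kappa(x_0)=s\wedge t$ and $\kappa(\ol{x_0})=0$. Write a given $\omega$ as $\sum_j\lambda_j\wedge\mu_j$, and let $\phi_j\colon\Z^2\to L$ send $s$ to $\lambda_j$ and $t$ to $\mu_j$. Maps induced by group homomorphisms commute with the involution, so $x=\sum_j(\phi_j\times\Id_C)_*(x_0)$ satisfies (c).
\end{proof}

\section{The torsion of cyclic covers}\label{s:covers}

In this section we prove Theorem~\ref{thmx:div}. We start with the algebraic statement behind it.

\begin{lemma}\label{lem:res}
Let $\xi\colon\pi'\to\Z$ be an epimorphism of groups, let $p\ge1$, and let $\pi=\xi^{-1}(p\Z)$. Let $q'\colon\pi'\to L\times C$ be a homomorphism, with restriction $q$ to $\pi$. Then
\[
\kappa(q_*\res y)=p\cdot\kappa(q'_*y)\qquad\text{for all }y\in\Wh(\pi').
\]
\end{lemma}

\begin{proof}
Let $A=L\times C$. The homomorphism $(\xi,q')\colon\pi'\to\Z\times A$ induces a bijection from the cosets of $\pi$ to the cosets of $p\Z\times A$, so the induced maps on Whitehead groups commute with restriction. We may therefore assume that $\pi'=\Z\times A$ and that $\xi$ and $q'$ are the projections.

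Now $\Z\pi'=S[u^{\pm1}]$ with $S=\Z A$. The map $q'_*$ substitutes $1$ for $u$. The map $q_*\res$ sends a matrix $\sum_j u^jU_j$, with each $U_j$ a matrix over $S$, to $\sum_j c^j\otimes U_j$, where $c$ is the $p\times p$ matrix of a cyclic permutation. We check the formula on the generators in Theorem~\ref{thm:bhs}.

For a generator of type (i), we have $q_*\res y=p\cdot q'_*y$. For type (ii), the class $q'_*y$ is zero and $q_*\res y$ is represented by $c\otimes E+1\otimes(1-E)$. This matrix has finite order and $\ext L$ is torsion free, so both sides vanish. For type (iii), both classes are represented by unipotent matrices, and both sides vanish by Proposition~\ref{prop:kappa}(b).
\end{proof}

Let $F$ be a finite connected complex and let $h\colon F\to F$ be a cellular homotopy equivalence. For $p\ge1$, let $Y_p(h)$ be the complex obtained from $\Z/p\times F$ by attaching the cylinders $[j,j+1]\times F$, for $0\le j<p$, using the identity at the left end and $h$ at the right end. Thus $Y_1(h)$ is the mapping torus of $h$, and $Y_p(h)$ is its $p$-fold cyclic cover. There is a projection $\pr\colon Y_p(h)\to\R/p\Z=S^1$. The next lemma is a form of the fact that the fibering obstruction is well defined (cf.\ \cite{Si70}).

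\begin{lemma}\label{lem:torus}
Let $e\colon Y_p(h)\to S^1\times F$ be a homotopy equivalence whose first coordinate is homotopic to $\pr$. Then $e$ is simple.
\end{lemma}

\begin{proof}
After a homotopy, $e=(\pr,k)$ for a map $k\colon Y_p(h)\to F$. Let $k_j$ be the restriction of $k$ to $\{j\}\times F$. The map $e$ lifts to a homotopy equivalence of infinite cyclic covers, and the inclusion of a fibre into either cover is a homotopy equivalence. So each $k_j$ is a homotopy equivalence. Let $\tau_j\in\Wh(\Z\times\pi_1(F))$ be the image of its torsion.

Give $\R/p\Z$ the cell structure with vertex set $\Z/p$. Then $e$ preserves the subcomplexes lying over the vertices, and we compute $\tau(e)$ from the resulting based short exact sequences of chain complexes. The subcomplexes contribute $\sum_j\tau_j$. The quotient complexes are direct sums over the edges. On the $j$-th summand, the chain map is induced by the self-map $(a,y)\mapsto(a,k(a,y))$ of the pair $([j,j+1],\{j,j+1\})\times F$. As a map of pairs this is homotopic to $\Id\times k_j$, so it contributes $-\tau_j$. Hence $\tau(e)=0$.
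\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:div}]
Let $\pi=\pi_1(M)\le\pi'=\pi_1(M')$, and let $\xi\colon\pi'\to\Z$ be the epimorphism that extends $p\cdot t^*$. We have $\pi\le\xi^{-1}(p\Z)$. Both subgroups have index $p$, so they are equal. In particular $\ker\xi=\ker t^*$. The infinite cyclic cover of $M'$ determined by $\xi$ is therefore the infinite cyclic cover of $M$ determined by $t^*$, and so it is homotopy equivalent to $F$.

Transport the generating deck transformation to a cellular homotopy equivalence $h\colon F\to F$. Since $M'$ is homotopy equivalent to the mapping torus of the deck transformation, there is a homotopy equivalence $f'\colon M'\to Y_1(h)$ such that $\pr\circ f'$ induces $\xi$. Let $f''\colon M\to Y_p(h)$ be a lift of $f'$. Then $\pr\circ f''$ induces $t^*$, and $\tau(f'')=\res\tau(f')$.

By Lemma~\ref{lem:torus}, the composition of $f$ with a homotopy inverse of $f''$ is simple. So \eqref{eq:comp} gives $\tau(f)=\res\tau(f')$ in $\Wh(\pi)$. The theorem now follows from Lemma~\ref{lem:res}.
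\end{proof}

Lemma~\ref{lem:torus} also controls the self-equivalences of a product with a torus.

\begin{proposition}\label{prop:simple}
Let $r\ge1$ and let $N$ be a manifold whose fundamental group $G$ has trivial centre. Then every homotopy self-equivalence of $T^r\times N$ is simple.
\end{proposition}

\begin{proof}
Let $e$ be a self-equivalence. The centre of $\Z^r\times G$ is $\Z^r$, so $e$ induces an automorphism of the form $(z,g)\mapsto(\alpha z+\beta(g),\theta(g))$, where $\alpha\in\GL_r(\Z)$ and $\beta\colon G\to\Z^r$ is a homomorphism. Choose a smooth map $b\colon N\to T^r$ that induces $\beta$. Then $\psi(z,y)=(\alpha z+b(y),y)$ defines a diffeomorphism of $T^r\times N$, and $e\circ\psi^{-1}$ induces $(z,g)\mapsto(z,\theta(g))$. Lemma~\ref{lem:torus}, with $F=T^{r-1}\times N$, $h=\Id$ and $p=1$, shows that $e\circ\psi^{-1}$ is simple. Hence so is $e$.
\end{proof}

\section{The symmetric model}\label{s:model}

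Fix $r\ge1$, $m\ge4$ and a finite group $\Gamma$. Let $k=|\Gamma|\cdot\max(m,r+2)$, and fix a free action of $\Gamma$ on $\{1,\dots,k\}$.

\subsection{The fundamental group}

Let $B=\Z[\frac12]\rtimes\langle s\rangle$ be the Baumslag--Solitar group in which $s$ acts by multiplication by $2$. We have $\F_{43}^\times\cong C\times C_3$. Using this to regard $C$ as a subgroup of $\F_{43}^\times$, define
\[
G=B^k\times(\F_{43}\rtimes C)\qquad\text{and}\qquad\pi=\Z^r\times G .
\]
The group $G$ is finitely presented and has trivial centre. The commutator subgroup of $\pi$ is $\Z[\frac12]^k\times\F_{43}$, and the abelianisation is a split epimorphism
\[
\rho\colon\pi\longrightarrow L\times C,\qquad L=\Z^r\oplus\Z^k .
\]
From now on $L$ denotes this lattice. Let $t_1,\dots,t_r,s_1,\dots,s_k$ be its standard basis, which we also regard as a set of commuting elements of $\pi$. We denote the coordinates of $\rho$ by $t_i^*,s_a^*\colon\pi\to\Z$ and $c^*\colon\pi\to C$.

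\begin{lemma}\label{lem:group}
The group $\pi$ has the following properties.
\begin{enumerate}[\normalfont(a)]
\item Let $\theta$ be an automorphism of $\pi$. Then $\rho\circ\theta=(\theta_L\times\Id_C)\circ\rho$, where $\theta_L$ is an automorphism of $L$ of the form
\[
\theta_L(z)=\alpha z\quad(z\in\Z^r),\qquad\theta_L(s_a)=s_{\sigma(a)}+b_a ,
\]
for some $\alpha\in\GL_r(\Z)$, some $b_a\in\Z^r$ and a permutation $\sigma$ of $\{1,\dots,k\}$.
\item Suppose that $\pi$ is normal in a group $\pi'$, and that conjugation by $\pi'$ acts trivially on $L$. Then $s_1^*,\dots,s_k^*$ and $c^*$ extend to homomorphisms on $\pi'$, with values in $\Z$ and $C$ respectively.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The commutator subgroup $V$ of $\pi$ is abelian and characteristic. An element $g\in\pi$ acts on its torsion subgroup $\F_{43}$ by the scalar $c^*(g)$. The automorphism group of $\F_{43}$ is abelian, so $c^*\circ\theta=c^*$. The representation $V\otimes\Q$ of $\pi$ is the sum of $k$ lines, with pairwise distinct characters $g\mapsto2^{s_a^*(g)}$. So $\theta$ permutes the homomorphisms $s_a^*$. Finally, $\theta$ preserves the centre $\Z^r$.

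(b) The group $\pi'$ acts on $V$ by conjugation. It fixes each $s_a^*$, so it preserves each of the $k$ lines in $V\otimes\Q$. The $2$-adic valuation of its character on the $a$-th line extends $s_a^*$. Its character on $\F_{43}$, followed by the projection $\F_{43}^\times\to C$, extends $c^*$.
\end{proof}

Choose a surjection $i\colon\{3,\dots,k\}\to\{1,\dots,r\}$. This is possible since $k\ge r+2$.

\begin{definition}
For each integer $d\ge1$, let
\[
\omega_d=s_1\wedge s_2+d\sum_{a=3}^k a\,t_{i(a)}\wedge s_a\ \in\ \ext L .
\]
\end{definition}

\begin{lemma}\label{lem:rigid}
Let $\theta$ be an automorphism of $\pi$ such that $\theta_L$ takes $\omega_d$ to $\omega_e$. Then $d=e$ and $(\theta_L-\Id)^2=0$.
\end{lemma}

\begin{proof}
We use the notation of Lemma~\ref{lem:group}(a) and the decomposition
\[
\ext L=\ext\Z^k\oplus(\Z^r\otimes\Z^k)\oplus\ext\Z^r .
\]
The components in the first summand give $s_{\sigma(1)}\wedge s_{\sigma(2)}=s_1\wedge s_2$, so $\sigma$ fixes $1$ and $2$. In the second summand, comparing the coefficients of $s_{\sigma(a)}$ gives
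\[
da\cdot\alpha t_{i(a)}=e\sigma(a)\cdot t_{i(\sigma(a))}\qquad\text{for }3\le a\le k .
\]
The vectors $\alpha t_{i(a)}$ and $t_{i(\sigma(a))}$ are primitive, so $da=e\sigma(a)$. Summing over $a$ shows that $d=e$, and then $\sigma=\Id$. Since $i$ is surjective, $\alpha=\Id$. Thus $\theta_L-\Id$ maps $L$ into $\Z^r$ and vanishes on $\Z^r$.
\end{proof}

\subsection{The manifold}

Choose $a_1,\dots,a_m\in\{1,\dots,k\}$ in pairwise distinct $\Gamma$-orbits.

\begin{proposition}\label{prop:N}
There is an oriented $m$-manifold $N$ with $\pi_1(N)=G$ such that the following hold.
\begin{enumerate}[\normalfont(a)]
\item The group $\Gamma$ acts freely and smoothly on $N$, and permutes the classes $s_a\in H_1(N)$ freely.
\item The map $N\to T^m$ classified by $(s_{a_1}^*,\dots,s_{a_m}^*)$ has degree one.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Gamma$ act on $G$ by permuting the factors of $B^k$, and let $G'=G\rtimes\Gamma$. The commuting elements $s_{a_1},\dots,s_{a_m}$ define a map $T^m\to BG'$. We make this map surjective on fundamental groups by taking connected sums with copies of $S^1\times S^{m-1}$. As $G'$ is finitely presented and $m\ge4$, finitely many surgeries on circles then kill the kernel. The result is an oriented manifold $N'$ with fundamental group $G'$ that is bordant to $T^m$ over $BG'$. Let $N$ be the cover of $N'$ corresponding to $G$. Then (a) holds.

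Passing to the corresponding cover of the bordism, we see that $N$ is bordant over $BG$ to a disjoint union of tori indexed by $\gamma\in\Gamma$. The torus with index $\gamma$ is given by the elements $s_{\gamma a_1},\dots,s_{\gamma a_m}$. The map $BG\to T^m$ classified by $(s_{a_1}^*,\dots,s_{a_m}^*)$ has degree one on the torus with index $1$. It is nullhomotopic on the others, because $\gamma a_j\notin\{a_1,\dots,a_m\}$ for $\gamma\ne1$. This proves (b).
\end{proof}

\section{Periodic homeomorphisms}\label{s:main}

In this section we prove Theorem~\ref{thmx:main}. Let $g$ be a homeomorphism of prime order $p$ of a manifold $M$. We write $\pi_1(M,g)$ for the group of all lifts of powers of $g$ to the universal cover $\wt M$. It contains $\pi_1(M)$ as a normal subgroup of index $p$. The following lemma is well known in various forms (cf.\ \cite{Sc81,Mu21}). We include a proof, since we make no regularity assumption on $g$.

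\begin{lemma}\label{lem:degree}
Let $M$ be an oriented $n$-manifold, let $g$ be a homeomorphism of $M$ of prime order $p$, and let $\varphi\colon M\to T^n$ be a map. If $\varphi_*\colon\pi_1(M)\to\Z^n$ extends to a homomorphism $\lambda\colon\pi_1(M,g)\to\Z^n$, then $p$ divides the degree of $\varphi$.
\end{lemma}

\begin{proof}
Lift $\varphi$ to a $\pi_1(M)$-equivariant map $\wt\varphi\colon\wt M\to\R^n$. The expression $\wt\varphi(\gamma y)-\lambda(\gamma)$ depends only on $y$ and on the coset of $\gamma\in\pi_1(M,g)$ modulo $\pi_1(M)$. Its average over the $p$ cosets is a $\lambda$-equivariant map $\wt M\to\R^n$. So $\varphi$ is homotopic to a map that factors through the orbit space $O=M/\langle g\rangle$. It suffices to show that the image of $H^n(O)\to H^n(M)=\Z$ lies in $p\Z$, where we use integral \v{C}ech cohomology.

The fixed set $Z$ of $g$ is a proper closed subset of $M$, so $H^n(Z)\cong H_0(M,M\setminus Z)=0$. Hence $H^n_c(O\setminus Z)\to H^n(O)$ is onto. The space $O\setminus Z$ is a possibly noncompact and disconnected topological $n$-manifold, so $H^n_c(O\setminus Z)$ is generated by classes supported in evenly covered balls. Such a class pulls back to the sum of the $p$ translates of a class supported in a ball of $M$. This sum is a multiple of $p$ if $g$ preserves the orientation, and is zero otherwise.
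\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmx:main}]
Let $N$ be as in Proposition~\ref{prop:N}. Let $X=T^r\times N$ and $n=r+m\ge5$, so that $\pi_1(X)=\pi$. Let $d\ge1$. Since $\rho$ has a section, Proposition~\ref{prop:kappa}(c) provides an $x_d\in\Wh(\pi)$ with $\kappa(\rho_*x_d)=-\omega_d$ and $\kappa(\rho_*\ol{x_d})=0$. By Proposition~\ref{prop:hcob}, there are a manifold $M_d$ that is $h$-cobordant to $X$ and a homotopy equivalence $f_d\colon M_d\to X$ with
\begin{equation}\label{eq:omega}
\kappa(\rho_*\tau(f_d))=\omega_d .
\end{equation}
We identify $\pi_1(M_d)$ with $\pi$ using $f_d$.

Suppose first that $g\colon M_d\to M_e$ is any homeomorphism. There is a homotopy self-equivalence $h$ of $X$ with $h\circ f_d\simeq f_e\circ g$. Let $\theta$ be an automorphism of $\pi$ that it induces. The map $g$ is simple by Theorem~\ref{thm:chapman}, and $h$ is simple by Proposition~\ref{prop:simple}. So \eqref{eq:comp} gives $\theta_*\tau(f_d)=\tau(f_e)$. By \eqref{eq:omega}, Lemma~\ref{lem:group}(a) and the naturality of $\kappa$, the automorphism $\theta_L$ takes $\omega_d$ to $\omega_e$. Lemma~\ref{lem:rigid} now has two consequences: the manifolds $M_d$ are pairwise non-homeomorphic, and every homeomorphism of $M_d$ acts unipotently on $L$.

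It remains to prove that $M=M_d$ is asymmetric. If not, it has a homeomorphism $g$ of prime order $p$. Let $\pi'=\pi_1(M,g)$. The action of $g$ on $L$ is unipotent and of finite order, so it is trivial. By Lemma~\ref{lem:group}(b), the homomorphism
\[
q=(s_1^*,\dots,s_k^*,c^*)\colon\pi\longrightarrow\Z^k\times C
\]
extends to $\pi'$.

The quotient of $\pi'$ by the kernel of $\pi\to L$ is a central extension of $\Z/p$ by $L$, and is therefore abelian. Hence
\[
\xi_i\colon\pi'\to\Z,\qquad\xi_i(\gamma)=t_i^*(\gamma^p),
\]
is a homomorphism for each $i$. It extends $p\cdot t_i^*$, so its image is $p\Z$ or $\Z$. Suppose that the image is $p\Z$ for every $i$. Then each $t_i^*$ extends to a homomorphism $\pi'\to\Z$, and so
\[
(t_1^*,\dots,t_r^*,s_{a_1}^*,\dots,s_{a_m}^*)\colon\pi\longrightarrow\Z^n
\]
extends to $\pi'$. By Proposition~\ref{prop:N}(b), this homomorphism is induced by a map $M\to T^n$ of degree $\pm1$. That contradicts Lemma~\ref{lem:degree}. Therefore $\xi_i$ is onto for some $i$.

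For this $i$ we have $\pi=\xi_i^{-1}(p\Z)$, so every element of finite order in $\pi'$ lies in $\pi$. If $g$ had a fixed point, then a lift of $g$ fixing a point of $\wt M$ would have order $p$ and would not lie in $\pi$. So $\langle g\rangle$ acts freely, and $M\to M'=M/\langle g\rangle$ is a $p$-fold covering of a topological manifold with fundamental group $\pi'$.

Write $X=S^1\times F$, where $S^1$ is the $i$-th factor of $T^r$. All the hypotheses of Theorem~\ref{thmx:div} hold for $f_d$ and $q$, so $\kappa(q_*\tau(f_d))$ is divisible by $p$. By \eqref{eq:omega} and naturality, this element is the image of $\omega_d$ in $\ext\Z^k$, namely $s_1\wedge s_2$. This is a member of a basis, and we have reached a contradiction.
\end{proof}

\section{Applications}\label{s:appl}

Fix $n\ge5$ and a finite group $\Gamma$. Apply the construction above with $m=4$ and $r=n-4$. We obtain $X=T^{n-4}\times N$, with its free smooth action of $T^{n-4}\times\Gamma$, and asymmetric manifolds $M_1,M_2,\dots$ that are $h$-cobordant to $X$.

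\begin{proof}[Proof of Corollary~\ref{cor:products}]
By Proposition~\ref{prop:product}, we have a diffeomorphism $M_d\times P\cong X\times P$ whenever $\chi(P)=0$. This proves (b). Since $\chi(M_e)=\chi(X)=0$, we also have diffeomorphisms
\[
M_d\times M_e\cong X\times M_e\cong X\times X ,
\]
which proves (a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:spheres}]
Let $M=M_1$. As $M$ is asymmetric, a diagonal action of a compact Lie group on $M\times S^1$ is trivial on the first factor. If the action is free, then it is free on the circle, and so it is trivial on $H_1(M\times S^1)$. By Proposition~\ref{prop:N}(a), the free action of $\Gamma$ on $X\times S^1\cong M\times S^1$ is nontrivial on first homology. It is therefore not a product action.

Similarly, the orbit space of a free product circle action is homeomorphic to $M$. For each $d\ge2$, rotation of the second factor of $M_d\times S^1\cong M\times S^1$ is a free circle action with orbit space $M_d$. These orbit spaces are not homeomorphic to $M$ or to each other.
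\end{proof}

\begin{remark}
A group is \emph{Jordan} if its finite subgroups have abelian subgroups of uniformly bounded index. Mundet i Riera \cite{Mu17} proved that the diffeomorphism group of $T^2\times Y$ is not Jordan if $SU(2)$ acts smoothly and effectively on $Y$. For $n\ge6$, this applies to $M_d\times S^3\cong T^2\times(T^{n-6}\times N\times S^3)$. So the product of an asymmetric manifold with $S^3$ can have a diffeomorphism group that is not Jordan.
\end{remark}

\end{document}
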